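\documentclass[leqno,11pt,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{fact}[prop]{Fact}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{ddef}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pe}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\sep}{\mathcal{S}}
\newcommand{\supp}{\mathcal{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\DD}{\mathbf{D}}

\begin{document}

\title{Logarithmic models and residue divisors in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bretas and Mol on the existence of logarithmic models: every admissible choice of dicritical components, separatrices and Camacho-Sad indices at $(\C^2,0)$ is realized, up to escape points, by a faithful closed logarithmic $1$-form. All residues are obtained at once, as products of weights along the paths of one tree. The weights attached to dicritical components can be chosen freely, and this choice controls where escape points may occur. As applications, we recover the existence of meromorphic functions with a given indeterminacy structure and of strict real logarithmic models.
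\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This article is about the following question:

\medskip
\noindent
{\it Given the dicritical components, the separatrices and the Camacho-Sad indices of a hypothetical foliation at $(\C^2,0)$, how does one find the residues of a logarithmic $1$-form that realizes them?}
\medskip

\noindent
A closed $1$-form $\sum \lambda_S\, df_S/f_S$ that realizes such data is called a \emph{logarithmic model}. Its foliation is allowed to need extra blow-ups at finitely many points of the dicritical components, the \emph{escape points}. Bretas and Mol \cite{BM} listed the axioms that the data should satisfy, assembled them in an object called a \emph{dicritical triplet}, and proved that every triplet has a logarithmic model. The other results of their paper are derived from this theorem. Our purpose is to prove it in a simpler way (Theorem \ref{teo-main}).

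Logarithmic models were first built for foliations without saddle-nodes in their reduction, by Corral \cite{Co} in the non-dicritical case and by Cano and Corral \cite{CC1} in the dicritical one. Corral and Sanz \cite{CSa} started from abstract indices, with no dicritical components. Divisors with complex coefficients were brought into the subject in \cite{CC1}. They are used in \cite{CC2} to treat the non-dicritical case again, in any dimension; in the plane, that treatment follows the indices of foliations and of divisors through the blow-ups. The proof in \cite{BM}, adapted from \cite{CC1}, is a descending induction on the blow-ups. It localizes all the data at each infinitely near point and merges local models one level at a time. A non-dicritical step needs a formula relating indices, residues and intersection numbers, which has its own induction. A dicritical step rescales the residues already found. It needs a non-vanishing statement that rests on \cite[Prop.~10]{CC1}, as well as the computation of a tangency polynomial.

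We work only on the surface obtained after the last blow-up. There, the conditions on the residues at all levels amount to a single one: the divisor $R$ that they form must be orthogonal to every exceptional component $D$. For a non-dicritical $D$, the equation $R\cdot D=0$ is the Camacho-Sad formula. For a dicritical $D$, it says that the residues of the neighbors of $D$ add up to zero. Hence, if we give the neighbors of each dicritical component arbitrary non-zero weights with sum zero, both kinds of equation are solved by prescribing ratios along the edges of the dual graph. This graph is a tree, so the ratios can always be achieved. The properties of the resulting $1$-form are then read from its local expressions. None of the inductive machinery just described is needed, and no result of \cite{BM,CC1,CC2} is used.

Several ingredients have precedents. Residues are propagated along each connected piece of the non-dicritical part in \cite[Prop.~3.6]{BM}. Confronting indices on a tree with the intersection matrix is the method of Camacho \cite{Ca} and Toma \cite{To} for finding separatrices. Our verification of faithfulness is a short form of the chart computation in \cite[Lem.~7]{CC1} and \cite[Sec.~7]{BM}. What we add is the treatment of dicritical components as weighted vertices of the same tree, which removes the induction.

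Section \ref{sec-data} recalls the definitions, and Section \ref{sec-proof} contains the whole proof of Theorem \ref{teo-main}. The remaining sections are applications. In Section \ref{sec-mero} we obtain meromorphic functions with prescribed indeterminacy structure (Theorem \ref{teo-mero}). In Section \ref{sec-real} we obtain real logarithmic models (Theorem \ref{teo-real}); there, one explicit choice of weights replaces the perturbation argument used in \cite[Sec.~7]{BM} to remove real escape points. Section \ref{sec-example} works out an example.

\section{Dicritical multiplets and logarithmic models}
\label{sec-data}

The notions in this section are those of \cite[Sec.~2--4]{BM}, in a lighter notation.

\subsection{Components and separatrices}
Let $\pi=\sigma_1\circ\cdots\circ\sigma_n:(M,\D)\to(\C^2,0)$, with $n\geq1$, be a sequence of quadratic blow-ups. The blow-up $\sigma_j:M_j\to M_{j-1}$ has center $q_{j-1}$ and creates the component $D_j$ of $\D=\pi^{-1}(0)$. A curve and its strict transforms bear the same name, and we disregard the order of blow-ups made at distinct points. The smooth points of $\D$ are its \emph{trace points}. A \emph{curvette} is a branch at $(\C^2,0)$ that, in $M$, is smooth and crosses $\D$ transversally at a trace point. We write $\nu_q$ for the order at $q$. Recall that the intersection matrix of the components of $\D$ is negative definite \cite{La}.

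\begin{ddef}
A \emph{dicritical duplet} $\DD$ consists of $\pi$, a labelling of each component of $\D$ as \emph{dicritical} or \emph{non-dicritical}, and a finite set $\sep$ of branches, such that:
\begin{enumerate}
\item[(D)] the dicritical components are pairwise disjoint in $M$;
\item[(S.1)] the elements of $\sep$ are curvettes, pairwise disjoint in $M$;
\item[(S.2)] each connected component of the union of the non-dicritical components meets an element of $\sep$;
\item[(S.3)] a dicritical component that meets exactly one other component also meets an element of $\sep$, and one that is the whole of $\D$ meets at least two;
\item[(S.4)] $\pi$ is minimal among the sequences of blow-ups that contain the dicritical components and satisfy (D) and (S.1).
\end{enumerate}
\end{ddef}

The minimal sequence is obtained by blowing up a point only when one of these requirements forces it. Thus (S.4) means that every sequence as in (S.4) factors through $\pi$.

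An element of $\sep$ is \emph{dicritical} if it meets a dicritical component, and \emph{isolated} otherwise. The \emph{support} $\supp\subset M$ is the union of the elements of $\sep$ and of the non-dicritical components. By (D) and (S.3),
\begin{equation}
\label{eq-two}
\text{each dicritical component meets at least two components of } \supp.
\end{equation}

\subsection{Indices and residues}

\begin{ddef}
A \emph{system of indices} assigns, to each point $p$ where two components $C,C'$ of $\supp$ cross, numbers $I_p(C),I_p(C')\in\C^*\setminus\Q_+$ such that
\begin{equation}
\label{eq-indices}
I_p(C)\,I_p(C')=1,\qquad \sum_{p\in D}I_p(D)=D\cdot D\quad\text{for every non-dicritical } D.
\end{equation}
A duplet with a system of indices is a \emph{dicritical triplet} $\TT$.
\end{ddef}

In \cite{BM}, indices are also recorded at the smooth points of $\supp$, where they are zero, and on the surfaces $M_j$, where they are determined by the above through the blow-up rule for Camacho-Sad indices \cite{CS}. We shall not need these values.

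\begin{ddef}
A \emph{system of residues} assigns a number $\lambda_C\in\C^*$ to each component $C$ of $\supp$ in such a way that, setting $\lambda_D=0$ for dicritical $D$,
\begin{equation}
\label{eq-residues}
\lambda_{D_j}=\sum_{C}\nu_{q_{j-1}}(C)\,\lambda_C\qquad (j=1,\ldots,n),
\end{equation}
where $C$ runs over $\sep\cup\{D_1,\ldots,D_{j-1}\}$. It is \emph{consistent} with the indices if
\begin{equation}
\label{eq-consistent}
I_p(C)=-\lambda_{C'}/\lambda_C
\end{equation}
whenever two components $C,C'$ of $\supp$ cross at $p$. A triplet with a consistent system of residues is a \emph{dicritical quadruplet} $\QQ$.
\end{ddef}

These are the rules (R.1)--(R.3) of \cite{BM}. In particular, \eqref{eq-residues} is the \emph{main resonance} when $D_j$ is dicritical.

\subsection{Logarithmic models}
Let $\LL$ be a germ of foliation at $(\C^2,0)$, lifted by a sequence of blow-ups. Call a point of the exceptional divisor \emph{reduced} in either of two cases:
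\begin{itemize}
\item it lies only on invariant components, and is a regular point or a simple singularity (non-nilpotent linear part, with ratio of eigenvalues outside $\Q_+$);
\item it lies on exactly one non-invariant component, and the foliation is regular there and transverse to this component.
\end{itemize}
The \emph{reduction of singularities} of $\LL$ is obtained by blowing up the origin and then the non-reduced points, as long as there are any. This process ends \cite{Se,CLS}. A separatrix of $\LL$ is \emph{isolated} if it meets an invariant component of the reduction.

It is classical that blowing up a reduced point creates an invariant component with only reduced points. Also, a regular point lies on exactly one invariant branch, and a simple singularity on at most two, which are smooth and transverse (see \cite[Ch.~1]{Br}). Therefore:

\begin{fact}
\label{fact-reduction}
Every non-invariant exceptional curve over the origin appears in the reduction of $\LL$. In the reduction, these curves are pairwise disjoint, and the separatrices of $\LL$ are pairwise disjoint curvettes.
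\end{fact}

Given numbers $\lambda_S$, reduced equations $f_S$ of the branches $S\in\sep$ and a closed holomorphic $1$-form $\alpha$, we put
\begin{equation}
\label{eq-eta}
\eta=\sum_{S\in\sep}\lambda_S\frac{df_S}{f_S}+\alpha .
\end{equation}
A germ $\zeta$ of closed logarithmic $1$-form at $q$, whose non-empty polar set has reduced equation $f$, always satisfies $\nu_q(f\zeta)\geq\nu_q(f)-1$. It is \emph{$1$-faithful} if equality holds.

\begin{ddef}
\label{def-model}
Let $\QQ$ be a dicritical quadruplet. The form \eqref{eq-eta}, with the residues of $\QQ$, is \emph{$\QQ$-logarithmic}, or a \emph{logarithmic model}, if it and its foliation $\LL$ satisfy:
\begin{enumerate}[label=(L.\arabic*)]
\item The non-invariant components of $\D$ are the dicritical ones. The reduction of $\LL$ is $\pi\circ\varsigma$, where $\varsigma$ creates only invariant components and is non-trivial only over finitely many trace points of dicritical components, the \emph{escape points}.
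\item An element of $\sep$ is isolated for $\LL$ if and only if it is isolated for $\QQ$. Any other isolated separatrix of $\LL$ meets $\D$ at a point of a dicritical component outside $\supp$.
\item $\eta$ is \emph{faithful}: along the reduction of $\LL$, its pull-backs are $1$-faithful at each point of their polar sets.
\end{enumerate}
\end{ddef}

Conditions (L.1) and (L.2) spell out the domination $\DD(\eta)\geq\DD$ of \cite[Def.~4.2]{BM}.

\section{Construction of the residues and of the logarithmic $1$-form}
\label{sec-proof}

We first move the relations \eqref{eq-residues} to the surface $M$.

\begin{prop}
\label{prop-divisor}
Let $R=\sum\lambda_C\,C$ be a divisor on $M$ with complex coefficients, where $C$ runs over $\sep$ and the components of $\D$, and let $\eta$ be given by \eqref{eq-eta}. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item the relations \eqref{eq-residues} hold;
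\item $R$ is the divisor of residues of $\pi^*\eta$;
\item $R\cdot D=0$ for every component $D$ of $\D$.
\end{enumerate}
\end{prop}

\begin{proof}
The divisor of residues of $\pi^*\eta$ is $R'=\sum_S\lambda_S\operatorname{div}(f_S\circ\pi)$, and it agrees with $R$ on $\sep$. Its coefficients obey \eqref{eq-residues}, because a local equation of $C$ at $q_{j-1}$ vanishes to order $\nu_{q_{j-1}}(C)$ along $D_j$. As \eqref{eq-residues} determines the $\lambda_{D_j}$ from the $\lambda_S$, (a) is equivalent to (b). Next, $R'\cdot D=0$ for all $D$, since $R'$ is a combination of principal divisors. So (c) says that $R-R'$, which is supported on $\D$, is orthogonal to all components of $\D$. By negative definiteness, this means $R=R'$.
\end{proof}

\begin{maintheorem}[Bretas and Mol {\cite[Sec.~4]{BM}}]
\label{teo-main}
Let $\TT$ be a dicritical triplet. Then:
\begin{enumerate}
\item there is a system of residues that completes $\TT$ into a dicritical quadruplet $\QQ$;
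\item for any such $\QQ$ and any $\alpha$, the $1$-form \eqref{eq-eta} is $\QQ$-logarithmic.
\end{enumerate}
\end{maintheorem}

\begin{proof}
\underline{Step 1}: \emph{the residues.}
Consider the graph whose vertices are the components of $\D$ and the elements of $\sep$, two of them being joined when they meet in $M$. It is a tree, since a blow-up adds a leaf or subdivides an edge, and a curvette adds a leaf. Give each oriented edge a weight in $\C^*$, as follows.
\begin{itemize}
\item If $C,C'\subset\supp$ cross at $p$, put $w(C,C')=-I_p(C)$.
\item If $D$ is dicritical, choose non-zero numbers $w(D,C)$, one for each neighbor $C$, with sum zero. This is possible by \eqref{eq-two}. Put $w(C,D)=1/w(D,C)$.
\end{itemize}
By (D), each edge falls under exactly one of these cases, and $w(C,C')\,w(C',C)=1$ always. Let $\mu_C\in\C^*$ be the product of the weights along the path from $D_1$ to $C$. Then $\mu_{C'}=w(C,C')\,\mu_C$ for every oriented edge.

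Put $\lambda_C=\mu_C$ for $C\subset\supp$ and $\lambda_D=0$ for dicritical $D$. Then \eqref{eq-consistent} holds, and $R=\sum\lambda_C\,C$ satisfies
\[
R\cdot D=
\begin{cases}
\mu_D\Big(D\cdot D-\sum_{p\in D}I_p(D)\Big)=0 & \text{if $D$ is non-dicritical},\\[6pt]
\mu_D\sum_C w(D,C)=0 & \text{if $D$ is dicritical}.
\end{cases}
\]
By Proposition \ref{prop-divisor}, the relations \eqref{eq-residues} hold. This proves (1).

\smallskip
\noindent
\underline{Step 2}: \emph{local expressions.}
Now let $\QQ$ be as in (2), and put $\tilde\eta=\pi^*\eta$. By Proposition \ref{prop-divisor}, the polar set of $\tilde\eta$ is $\supp$, with residues $\lambda_C$.

At $p\in\D\cap\supp$, take coordinates in which $\D\cup\supp$ lies in $xy=0$ and $x=0$ is a component $C$ of $\supp$. Then $\tilde\eta=a\,dx/x+b\,dy/y+dg$, with $a=\lambda_C\neq0$ and $g$ holomorphic. Replacing $x$ by $xe^{g/a}$, we get
\begin{equation}
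\label{eq-local}
\tilde\eta=a\frac{dx}{x}+b\frac{dy}{y}.
\end{equation}
If $b\neq0$, then $p$ is a simple singularity, with Camacho-Sad index $-b/a=I_p(C)\notin\Q_+$ along $C$. If $b=0$, the foliation is $dx=0$. A dicritical component through $p$ can only be $y=0$, with $b=0$, and $\tilde\eta$ restricts to $a\,dx/x\neq0$ on it. Every dicritical component contains such a point $p$, by \eqref{eq-two}. We conclude that:
\begin{enumerate}[label=(\roman*)]
\item each component of $\supp$ is a pole of $\tilde\eta$ and is invariant, while each dicritical component $D$ has $\tilde\eta|_D\neq0$ and is non-invariant;
\item each point of $\D\cap\supp$ is reduced, and the invariant branches through it lie in $\supp$.
\end{enumerate}
A point $p\in\D\setminus\supp$ is, by (D), a trace point of a dicritical component. There $\tilde\eta=dg$, with $g$ holomorphic and non-constant. An exceptional curve over $p$ lies in a level of $g$, so:
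\begin{enumerate}[label=(\roman*),start=3]
\item blow-ups over a point of $\D\setminus\supp$ create only invariant components, and no poles.
\end{enumerate}

\smallskip
\noindent
\underline{Step 3}: \emph{the reduction of singularities.}
By (i) and Fact \ref{fact-reduction}, the reduction of $\LL$ contains the dicritical components and satisfies (D) and (S.1). By (S.4), it has the form $\pi\circ\varsigma$. Only non-reduced points are blown up by $\varsigma$, so $\varsigma$ is an isomorphism near $\supp$, by (ii). With (i) and (iii), this gives (L.1) and the first part of (L.2). The second part holds because, by (ii), a separatrix that is not in $\sep$ cannot meet $\D$ in $\supp$.

\smallskip
\noindent
\underline{Step 4}: \emph{faithfulness.}
By (iii) and Step 3, we need only examine the points of $\D\cap\supp$ and the centers of $\pi$. The form \eqref{eq-local} is $1$-faithful, as it gives $ay\,dx+bx\,dy$ or $a\,dx$ when its poles are cleared. At a center $q=q_{j-1}$, write the pull-back of $\eta$ as $(A\,dx+B\,dy)/f$, where $f$ is a reduced equation of its polar set. In the chart $y=tx$ of $\sigma_j$, it becomes
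\[
\frac{A+tB}{f}\,dx+x\,\frac{B}{f}\,dt .
\]
If it were not $1$-faithful, we would have $\nu_q(A),\nu_q(B)\geq\nu_q(f)$. Then $A/f$ and $B/f$ would be holomorphic at a general point of $D_j=\{x=0\}$. So $D_j$ would not be a pole, and the form would restrict to zero on it. This contradicts (i), and (L.3) follows.
\end{proof}

Step 2 also shows that $\LL$ has the prescribed Camacho-Sad indices. Moreover, the choice of weights in Step 1 decides where escape points may lie.

\begin{cor}
\label{cor-escape}
For each dicritical component $D$, let $\theta_D$ be a meromorphic $1$-form on $D$ whose poles are simple and are exactly the points of $D\cap\supp$. Take $w(D,C)=\operatorname{Res}_{D\cap C}\theta_D$. Then $\tilde\eta|_D=\mu_D\theta_D$, and every escape point on $D$ is a zero of $\theta_D$.
\end{cor}

\begin{proof}
These weights add up to zero by the Residue Theorem. The form $\tilde\eta|_D-\mu_D\theta_D$ has no poles on $D\simeq\Pe^1$, so it vanishes. A point of $D\setminus\supp$ where $\tilde\eta|_D$ does not vanish is reduced.
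\end{proof}

\section{Meromorphic functions}
\label{sec-mero}

The \emph{indeterminacy structure} of a germ of meromorphic function is the set of exceptional curves over the origin on which its lift is non-constant. That it can be prescribed is known from Abhyankar and Artal Bartolo \cite{AA}; see also \cite{AV}. The following version, with given branches, is from \cite[Sec.~5]{BM}.

\begin{maintheorem}
\label{teo-mero}
Let $\kappa$ be a finite set of exceptional curves over $0\in\C^2$, and let $\sep$ be a finite set of branches. There is a germ of meromorphic function $h$ with indeterminacy structure $\kappa$ such that each element of $\sep$ is a zero or a pole of $h$.
\end{maintheorem}

\begin{proof}
Label the curves in $\kappa$ as dicritical and take $\pi$ as in (S.4). Add curvettes to $\sep$ until (S.2) and (S.3) hold. By negative definiteness, there are unique $a_D\in\Q$ such that
\[
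N=\sum_{S\ \text{isolated}}S+\sum_{D\ \text{non-dicritical}}a_D\,D
\]
is orthogonal to all non-dicritical components.

The $a_D$ are positive, by a standard argument. Write $N=N^+-N^-$, with $N^{\pm}$ effective and without common components. Then $0=N\cdot N^-\geq-N^-\cdot N^-$, so $N^-=0$. If $a_D=0$, then $N\cdot D=0$ forces all neighbors of $D$ in $\supp$ to have coefficient zero. Repeating this, we reach an isolated element of $\sep$, by (S.2), whose coefficient is $a_S=1$, a contradiction.

Thus $I_p(C)=-a_{C'}/a_C$ defines a system of negative rational indices. With rational weights, Theorem \ref{teo-main} gives rational residues, which we scale to integers. Put $h=\prod f_S^{\lambda_S}$. The divisor of $h\circ\pi$ is $R$, and components of $\supp$ that cross have coefficients of the same sign. Hence $h\circ\pi$ is a holomorphic map to $\Pe^1$. It is constant on the non-dicritical components and, by (i), non-constant on the dicritical ones.
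\end{proof}

\section{Real models and their escape points}
\label{sec-real}

Suppose that the centers of $\pi$, the branches in $\sep$ and the indices are real. Require (D), (S.1) and $I_p(C)=1/I_p(C')\in\R^*\setminus\Q_+$, but none of the other axioms. We call this a \emph{real datum}; the real quasi dicritical triplets of \cite[Sec.~6]{BM} are of this kind. A \emph{real logarithmic model} is a form $\sum\lambda_i\,df_i/f_i$, with real $\lambda_i$ and real analytic $f_i$, that has $\sep$ as its set of polar curves in $\R^2$, has the given indices, and satisfies (L.1)--(L.3) at real points. It is \emph{strict} if it has no real escape points.

\begin{maintheorem}
\label{teo-real}
Every real datum has a real logarithmic model. If each dicritical component meets $\supp$ in a positive even number of points, there is a strict one.
\end{maintheorem}

\begin{proof}
We complete the datum with non-real curvettes, as in \cite[Prop.~6.3]{BM}. On each component, add two pairs of conjugate curvettes through four distinct non-real points. If $D$ is non-dicritical, give it the index $b$ at the first pair of points and $b'$ at the second, where $b,b'\in\R\setminus\Q$ are chosen so that \eqref{eq-indices} holds. The result is a dicritical triplet. Indeed, (S.2) and (S.3) are clear, and (S.4) holds because the curvettes of a component cannot be separated unless that component appears.

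On a dicritical component with $k\geq4$ neighbors, give the weight $1-k/2$ to the curvettes of one conjugate pair and the weight $1$ to the other neighbors. All residues are then real, and conjugate curvettes $T,\bar T$ have the same residue. Take $\alpha=0$, real equations for the real branches and conjugate equations for $T,\bar T$. Such a pair contributes a real multiple of $d\log(f_Tf_{\bar T})$ to $\eta$, and $f_Tf_{\bar T}$ vanishes in $\R^2$ only at the origin. By Theorem \ref{teo-main}, the restriction of $\eta$ to $\R^2$ is a real logarithmic model.

For the second statement, add no curvettes to the dicritical components. On each of them, choose a real affine coordinate $t$ in which $D\cap\supp=\{t_1,\ldots,t_{2m}\}\subset\R$, and apply Corollary \ref{cor-escape} to
\[
\theta_D=\frac{(1+t^2)^{m-1}\,dt}{(t-t_1)\cdots(t-t_{2m})}.
\]
This form has real residues. It has neither a zero nor a pole at $t=\infty$, and it can vanish only at $t=\pm i$. So the model is real and has no real escape points.
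\end{proof}

Two more results of \cite[Sec.~6]{BM} follow. First, a real analytic foliation without saddle-nodes in its real reduction has a strict real logarithmic model. To see this, take as datum its real reduction, its indices, its real isolated separatrices, and enough real dicritical separatrices to meet the parity condition.

Second, if $\kappa$ and $\sep$ are real, the function $h$ of Theorem \ref{teo-mero} can be taken real, with $\sep$ as its exact set of real branches of zeroes and poles. It suffices to use, in the proof of that theorem, the conjugate curvettes and the rational weights of the first part of the proof above.

\section{An example}
\label{sec-example}

We revisit \cite[Ex.~9.1]{BM}. Let $\sep$ consist of $S_1:x=y^2$, $S_2:x=-y^2$ and $S_3,S_4:y=\pm ix$. Two blow-ups separate these branches. Let $D_1$ be non-dicritical, with index $-1$ at its crossings with $S_3$ and $S_4$, and let $D_2$ be dicritical. The neighbors of $D_2$ are $D_1$, $S_1$ and $S_2$. We give them the weights $1$, $-s$ and $s-1$, with $s\neq0,1$. Step 1 yields at once
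\[
\eta=\frac{d(x^2+y^2)}{x^2+y^2}-s\,\frac{d(x-y^2)}{x-y^2}-(1-s)\,\frac{d(x+y^2)}{x+y^2}.
\]
In the coordinate $t=y^2/x$ of $D_2$,
\[
\tilde\eta|_{D_2}=\frac{(1-2s)\,t-1}{t(t^2-1)}\,dt .
\]
The only possible escape point is $t=1/(1-2s)$. As $s$ varies, this point runs over all of $D_2\setminus\supp$. The model found in \cite{BM} is the one with $s=1/2$.

\end{document}
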